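# The degree-one dot action in types B and C: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lesnevich gave positive expansions of the degree-one left and right dot action characters for all Hessenberg spaces of types B and C. We give a short, self-contained proof by solving the spline equations directly. In suitable coordinates the equations decouple along the components of a graph on $n$ vertices, and each component contributes one of five characters. The proof also corrects Lesnevich's explicit coefficients for one family in type C.

## 1. Statements

### Setting

Let $n\ge2$, and let $W=\mathfrak W_n$ be the group of signed permutations of $\pm[n]=\{\pm1,\dots,\pm n\}$. It acts on $V=\mathbb C^n$ by $we_i=e_{w(i)}$, where $e_{-i}=-e_i$, and preserves the standard bilinear form $\langle\ ,\ \rangle$.

The positive roots are $e_p\pm e_q$ for $p<q$, together with $e_p$ in type B or $2e_p$ in type C. The set $\Delta$ of simple roots consists of $\alpha_i=e_i-e_{i+1}$ for $i<n$, and $\alpha_n=e_n$ or $2e_n$. Write $s_\alpha$ for the reflection in $\alpha$, and $s_i=s_{\alpha_i}$. A *Hessenberg space* is a lower order ideal $H$ of positive roots that contains $\Delta$. Put $S(H)=\{s_\alpha:\alpha\in H\}$.

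Identifying linear polynomials with $V$, the space of degree-one splines is
$$M=\{\rho:W\to V \mid \rho(w)-\rho(ws_\alpha)\in\mathbb C\,w\alpha\ \text{ for all } w\in W,\ \alpha\in H\}.$$
Tymoczko's *dot action* [T] on $M$ is $(u\cdot\rho)(w)=u\rho(u^{-1}w)$.

Degree-zero splines are constant, since $\Delta\subseteq H$. So the degree-one parts of the left and right quotients of the spline ring are, respectively,
$$M/\{w\mapsto v : v\in V\}\qquad\text{and}\qquad M/\{w\mapsto wv : v\in V\}.$$
Let $L$ and $R$ be their characters. We also use the following characters of $W$:

- $\mathbf 1$ is the trivial character, and $\chi$ is the character of $V$;
- $\mathfrak h_i$ is the permutation character on the cosets of $\mathfrak S_i\times\mathfrak W_{n-i}$;
- $\mathfrak s$ is the permutation character on the cosets of $\mathfrak W_1\times\mathfrak W_{n-1}$;
- $\delta(w)=(-1)^{\#\{i\in[n]\,:\,w(i)<0\}}$.

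The two subspaces of $M$ factored out above have characters $\chi$ and $n\mathbf 1$. Hence
$$L=R+n\mathbf 1-\chi. \tag{1}$$

The main theorem of [L] is the following.

**Theorem 1 (Lesnevich).** *For every Hessenberg space $H$ of type B or C there are integers $a,b\ge0$ and $c,d\in\{0,1\}$, and a set $I\subseteq[n]$, all determined by $S(H)$, such that*
$$L=a\mathbf 1+\sum_{i\in I}\mathfrak h_i+b\,\mathfrak h_1+c\,\mathfrak s+d\,\delta,$$
$$R=\chi+\sum_{i\in I}(\mathfrak h_i-\mathbf 1)+b(\mathfrak h_1-\mathbf 1)+c(\mathfrak s-\mathbf 1)+d\,\delta .$$
*Moreover, $c$ and $d$ are never both $1$, and $d=0$ in type B.*

### Previous work

The only earlier proof I know is the one in [L, §§4–8]. It classifies, by reduced words, the signed permutations with exactly one $H$-inversion. It then constructs four families of splines, shows that they span by triangularity, finds relations among them, and extracts two bases by a case-by-case dimension count.

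The left character for $H=\Delta$ is due to Stembridge [S]. For the degree-one problem in type A, see Cho–Hong–Lee [CHL] and Ayzenberg–Masuda–Sato [AMS].

More recently, Liao–Precup–Shareshian [LPS] determined the restriction of the left representation to $\mathfrak S_n$ in all degrees. Brosnan–Hong–Lee [BHL] gave a sheaf-theoretic method for computing the left character, and verified computationally that it determines the character for every $H$ in rank at most ten. Ghosh–Saha [GS] determined, in all types, when the second Betti number of the Hessenberg variety equals the rank.

### What is new

Following [L], we single out $n$ reflections:

- $t_i=(i,i+2)$ for $1\le i\le n-2$, with root $e_i-e_{i+2}$;
- $t_{n-1}=(n-1,-(n-1))$, with root $e_{n-1}$ or $2e_{n-1}$;
- $t_n=(n-1,-n)=s_ns_{n-1}s_n$, with root $e_{n-1}+e_n$.

Let $\Gamma$ be the graph on $[n]$ whose edges are the $t_i\in S(H)$. For $i<n$ the edge $t_i$ joins $i$ to $i+1$. The edge $t_n$ joins $n-1$ to $n$, so it may be parallel to $t_{n-1}$. The components of $\Gamma$ are intervals.

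**Theorem 2.** *We have $R=\sum_K\psi_K$, where $K$ runs over the components of $\Gamma$ and $\psi_K$ is as follows.*

| kind | component $K$ | $\psi_K$ |
|---|---|---|
| (i) | a single vertex $i$ | $\mathfrak h_i-\mathbf 1$ |
| (ii) | has an edge, but not the edge $t_n$ | $\mathfrak h_1-\mathbf 1$ |
| (iii) | has $t_n$ as its only edge | $\mathfrak h_n-\mathbf 1$ |
| (iv) | has the edges $t_n$ and $t_{n-1}$ | $\chi$ |
| (v) | has the edges $t_n$ and $t_{n-2}$, but not $t_{n-1}$ | $\chi+\delta$ |

The proof, in §2, uses only linear algebra and the standard generators of the signed permutation groups. It needs no geometry, dimension formula or reduced words, and it quotes no result from the works above.

Theorem 1 follows in §3. In §4 we recover the explicit coefficients of [L, Theorem 8.6], except when $n\ge3$ and kind (iii) occurs. In that case the formula in [L] is incorrect, and we correct it. Theorem 1 itself holds as stated.

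The change of coordinates in Step 1 has familiar sources. It is the degree-one form of the passage from a Hessenberg variety to its twin [AB, MS]. For $H=\Delta$, it is the usual description of a piecewise linear function on a fan by its values on the rays. The observation that only the $t_i$ matter is Lesnevich's [L, §4], and Step 4 reproves it.

## 2. Proof of Theorem 2

Call a function $F:W\to\mathbb C$ *$s$-invariant* if $F(ws)=F(w)$ for all $w$. Write $F\equiv G$ if $F-G$ is constant.

### Step 1. Coordinates and the simple roots

For any map $\rho:W\to V$ and any $\lambda\in V$, put
$$F_\lambda(w)=\langle\rho(w),w\lambda\rangle .$$
This is linear in $\lambda$. If $\lambda\perp\alpha$, then
$$F_\lambda(w)-F_\lambda(ws_\alpha)=\langle\rho(w)-\rho(ws_\alpha),\,w\lambda\rangle .$$
So the spline condition for $s_\alpha$ is equivalent to the following:
$$F_\lambda\text{ is } s_\alpha\text{-invariant for all }\lambda\text{ in a spanning set of }\alpha^\perp. \tag{2}$$

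Let $\omega_i=e_1+\dots+e_i$ and $f_i=F_{\omega_i}$. The $\omega_i$ form a basis of $V$, so $\rho\mapsto(f_1,\dots,f_n)$ identifies maps $W\to V$ with $n$-tuples of functions on $W$. The dot action becomes left translation, $(u\cdot f_i)(w)=f_i(u^{-1}w)$. The splines $w\mapsto wv$ become the tuples of constants.

The hyperplane $\alpha_j^\perp$ is spanned by the $\omega_i$ with $i\ne j$. By (2), the conditions for the simple roots therefore say exactly that each $f_i$ lies in
$$U_i=\{F : F\text{ is } s_j\text{-invariant for all } j\ne i\}.$$
These $s_j$ generate $\mathfrak S_i\times\mathfrak W_{n-i}$, the stabilizer of $\omega_i$. Thus $U_i$ consists of the functions of $w\omega_i$, and it has character $\mathfrak h_i$.

It follows that $R$ is the character of the subspace of $\bigoplus_i (U_i/\mathbb C)$ cut out by the non-simple roots of $H$. From now on we assume $f_i\in U_i$ for all $i$.

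### Step 2. The conditions for the $t_i$

For a function $g:\pm[n]\to\mathbb C$, define $\sigma_ig\in U_i$ by
$$\sigma_ig(w)=g(w(1))+\dots+g(w(i)).$$
Each $\sigma_i$ is $W$-equivariant. For $i<n$ it is injective modulo constants. Indeed, if $\sigma_ig$ is constant, then comparing $w$ with $ws_i$ gives $g(k)=g(l)$ whenever $|k|\ne|l|$, so $g$ is constant.

**Lemma.**

(a) *Let $1\le p<q\le n$. The conditions for $t_p,\dots,t_{q-1}$ hold if and only if there is a function $g$ with $f_i\equiv\sigma_ig$ for all $p\le i\le q$. This $g$ is unique up to an additive constant.*

(b) *The condition for $t_n$ holds if and only if*
$$2f_{n-1}(w)\equiv f_n(w)+f_n(ws_n). \tag{3}$$

*Proof.* (a) Let $i<n$. The hyperplane fixed by $t_i$ is spanned by $e_{i+1}=\omega_{i+1}-\omega_i$ and the $\omega_j$ with $j\ne i,i+1$. For these $j$, the function $f_j$ is already $t_i$-invariant, because $t_i$ fixes $\omega_j$. So by (2), the condition for $t_i$ says that $f_{i+1}-f_i$ is $t_i$-invariant.

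This difference is also $s_j$-invariant for $j\ne i,i+1$. Those $s_j$, together with $t_i$, are the standard generators of the signed permutation group on the letters $[n]\setminus\{i+1\}$, which is the stabilizer of $i+1$. The condition therefore says that
$$f_{i+1}(w)-f_i(w)=g(w(i+1))\quad\text{for some } g.$$
If this holds, then $f_i-\sigma_ig=f_{i+1}-\sigma_{i+1}g$ lies in $U_i\cap U_{i+1}$, and hence is constant. Conversely, if $f_i\equiv\sigma_ig$ and $f_{i+1}\equiv\sigma_{i+1}g$, then $f_{i+1}-f_i$ is a function of $w(i+1)$.

This proves the equivalence for a single $t_i$. By the injectivity of $\sigma_i$, the functions $g$ obtained from $t_{i-1}$ and $t_i$ agree up to a constant when $p<i<q$. Uniqueness follows from the injectivity of $\sigma_p$.

(b) The hyperplane fixed by $t_n$ is spanned by $\omega_1,\dots,\omega_{n-2}$ and $s_n\omega_n=2\omega_{n-1}-\omega_n$. So the condition says that $2f_{n-1}-f_n$ is $t_n$-invariant. The function $w\mapsto f_n(ws_n)$ is $t_n$-invariant, because $t_ns_n=s_ns_{n-1}$. The condition is therefore equivalent to the $t_n$-invariance of
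$$E(w)=2f_{n-1}(w)-f_n(w)-f_n(ws_n).$$
Now $E$ is already invariant under $s_1,\dots,s_{n-2}$ and $s_n$. Together with $t_n$, these generate $W$. So the condition says that $E$ is constant. ∎

### Step 3. Solving on each component

By the Lemma, the condition for an edge of $\Gamma$ involves only the two $f_i$ at its ends. So the subspace of $\bigoplus_i(U_i/\mathbb C)$ cut out by the $t_i\in S(H)$ is a direct sum of $W$-modules, one for each component $K=[p,q]$. We show that the summand for $K$ has character $\psi_K$.

**(i)** There is no condition, and $U_i/\mathbb C$ has character $\mathfrak h_i-\mathbf 1$.

**(ii)** By part (a) of the Lemma, the solutions correspond to functions $g$ on $\pm[n]$ modulo constants. The character is $\mathfrak h_1-\mathbf 1$.

**(iii)** The right side of (3) lies in $U_{n-1}$ for every $f_n\in U_n$. So $f_n$ is arbitrary, and it determines $f_{n-1}$ modulo constants. The character is $\mathfrak h_n-\mathbf 1$.

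**(iv)** Here $f_i\equiv\sigma_ig$ for $p\le i\le n$, and (3) says that $g(k)+g(-k)$ is independent of $k$. Equivalently, $g$ is odd after adding a unique constant. The odd functions are $g(k)=\langle v,e_k\rangle$ with $v\in V$. So the solutions are
$$f_i(w)\equiv\langle v,w\omega_i\rangle\qquad(p\le i\le n), \tag{4}$$
and the character is $\chi$.

**(v)** Here $f_i\equiv\sigma_ig$ for $p\le i\le n-1$, and (3) reads
$$f_n(w)+f_n(ws_n)=2\sigma_{n-1}g(w)+\gamma$$
for some constant $\gamma$. Put $k=w(n-1)$ and $l=w(n)$, and regard $f_n$ as a function of the vector $w\omega_n$. Adding the equations for $w$ and $wt_{n-1}$ gives
$$\sum_{\pm,\pm}f_n(w\omega_{n-2}\pm e_k\pm e_l)=4\sigma_{n-2}g(w)+2\gamma+2\bigl(g(k)+g(-k)\bigr).$$
Replacing $w$ by $ws_{n-1}$ exchanges $k$ and $l$, and changes neither the left side nor $\sigma_{n-2}g(w)$. Hence $g(k)+g(-k)$ is independent of $k$, and again we may take $g$ odd.

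For odd $g$, equation (3) says that $\varphi=f_n-\sigma_ng$ satisfies $\varphi(w)+\varphi(ws_n)\equiv0$. After adding a constant to $\varphi$, this becomes $\varphi(ws_n)=-\varphi(w)$. Since $\varphi$ is invariant under $s_1,\dots,s_{n-1}$, this holds exactly when $\varphi$ is a multiple of $\delta$. The solution space is therefore the direct sum of the space (4) and the line spanned by $(0,\dots,0,\delta)$. Its character is $\chi+\delta$.

### Step 4. The other roots impose nothing

Suppose that the conditions for $\Delta$ and for all $t_i\in S(H)$ hold, and let $\alpha\in H$. Call a vector $\lambda$ *good* if $F_\lambda(w)$ depends only on $w\lambda$. By (2), it suffices to span $\alpha^\perp$ by good vectors.

Each row of the following table lists $n-1$ independent vectors in $\alpha^\perp$. The reflections in the last column have roots $\beta\le\alpha$, so they lie in $S(H)$. To check this, compare partial sums of coordinates: $\beta\le\alpha$ means that $\langle\beta,\omega_j\rangle\le\langle\alpha,\omega_j\rangle$ for all $j$.

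| $\alpha$ | basis of $\alpha^\perp$ | in $S(H)$ |
|---|---|---|
| $e_p-e_q$, $p<q$ | $\omega_j$ ($j<p$ or $j\ge q$); $e_j$ ($p<j<q$) | $t_p,\dots,t_{q-2}$ |
| $e_p$ or $2e_p$ | $\omega_j$ ($j<p$); $e_j$ ($j>p$) | $t_p,\dots,t_{n-1}$ |
| $e_p+e_n$, $p<n$ | $\omega_j$ ($j<p$); $e_j$ ($p<j<n$); $\omega_n-2e_n$ | $t_p,\dots,t_{n-2}$ and $t_n$ |
| $e_p+e_q$, $p<q<n$ | $\omega_j$ ($j<p$); $e_j$ ($j>p$, $j\ne q$); $\omega_n-2e_q$ | $t_p,\dots,t_n$ |

All the listed vectors are good:

- Each $\omega_j$ is good by Step 1.
- For each listed $e_j$ we have $t_{j-1}\in S(H)$. So $F_{e_j}=f_j-f_{j-1}$ is a function of $w(j)$, by part (a) of the Lemma.
- In the third row, $\lambda=\omega_n-2e_n=s_n\omega_n$ satisfies $F_\lambda(w)\equiv f_n(ws_n)$ by (3). This depends only on $ws_n\omega_n=w\lambda$.
- In the fourth row, $[p,n]$ lies in a component of kind (iv), and $\lambda=\omega_n-2e_q$ lies in the span of $\omega_p,\dots,\omega_n$. So $F_\lambda(w)\equiv\langle v,w\lambda\rangle$ by (4).

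Thus the space found in Step 3 is exactly the degree-one part of the right quotient. This proves Theorem 2. ∎

The proof also lists all degree-one splines. Take any solution $(f_i)$ from Step 3, with arbitrary additive constants, and invert Step 1:
$$\rho(w)=\sum_{i<n}f_i(w)\,(e_{w(i)}-e_{w(i+1)})+f_n(w)\,e_{w(n)} .$$

## 3. Proof of Theorem 1

Splitting functions on $\pm[n]$ into odd and even parts gives $\mathfrak h_1=\chi+\mathfrak s$. When $n=2$ we also have $\mathfrak h_2=\mathbf 1+\chi+\delta$. This is because the functions of $w\omega_2=(y_1,y_2)\in\{\pm1\}^2$ have the basis $1,y_1,y_2,y_1y_2$.

At most one component is of kind (iv) or (v). Let $K_0$ be that component if it exists, and otherwise let $K_0$ be the component containing $1$. Then $K_0$ can be of kind (iii) only if $n=2$. So $\psi_{K_0}$ is one of
$$\chi,\qquad \chi+\delta,\qquad \mathfrak h_1-\mathbf 1=\chi+(\mathfrak s-\mathbf 1).$$
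That is, $\psi_{K_0}=\chi+c(\mathfrak s-\mathbf 1)+d\,\delta$ with $c,d\in\{0,1\}$ not both $1$.

Among the other components, let $b$ count those of kind (ii), and let $I$ be the set of largest vertices of those of kinds (i) and (iii). Theorem 2 is then the required formula for $R$. Equation (1) gives the formula for $L$, with
$$a=n-|I|-b-c .$$
This is nonnegative, because $\Gamma$ has $|I|+b+1\le n$ components. All these data depend only on $S(H)$.

Finally, $d=1$ requires $t_n\in S(H)$ and $t_{n-1}\notin S(H)$. This is impossible in type B, where $e_{n-1}<e_{n-1}+e_n$. ∎

## 4. The explicit coefficients, and a correction

For $H=\Delta$ the graph $\Gamma$ has no edges. Hence $R=\sum_i\mathfrak h_i-n\mathbf 1$ and $L=\sum_i\mathfrak h_i-\chi$, which is [L, Proposition 8.2].

Now let $H\ne\Delta$. By the table in Step 4, $\Gamma$ has an edge. Let $K_1$ be the rightmost component that has an edge. Lesnevich's three classes of indices [L, §§6–7] translate as follows.

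- The *uncovered* indices are the isolated vertices.
- The *surrounded* indices are the largest vertices of the components, other than $K_1$, that have an edge. These components are all of kind (ii).
- The *shaded* indices are the vertices that are not largest in their component, together with $n$ if $t_n\in S(H)$.

**Corollary 3.** *If $H\ne\Delta$, then $R=L+\chi-n\mathbf 1$ and*
$$L=\#\{\text{shaded}\}\,\mathbf 1+\sum_{i\text{ uncovered}}\mathfrak h_i+\#\{\text{surrounded}\}\,\mathfrak h_1+\varepsilon,$$
*where*
$$\varepsilon=\begin{cases}
\mathfrak s & \text{if } t_n\notin S(H),\\
0 & \text{if } t_{n-1},t_n\in S(H),\\
\delta & \text{if } n\ge3,\ t_{n-2},t_n\in S(H)\text{ and } t_{n-1}\notin S(H),\\
\mathfrak h_n-\chi-\mathbf 1 & \text{otherwise.}
\end{cases}$$

*Proof.* By Theorem 2 and (1),
$$L=m\mathbf 1+\sum_{i\text{ uncovered}}\mathfrak h_i+\#\{\text{surrounded}\}\,\mathfrak h_1+(\psi_{K_1}-\chi),$$
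where $m=n-\#\{\text{uncovered}\}-\#\{\text{surrounded}\}$. The number of shaded indices is $m$ if $t_n\in S(H)$, and $m-1$ otherwise. The four cases correspond to $K_1$ being of kind (ii), (iv), (v) and (iii), respectively. ∎

This agrees with [L, Theorem 8.6] except in the last case, where [L] has $\delta$ in place of $\mathfrak h_n-\chi-\mathbf 1$. The two characters coincide for $n=2$. For $n\ge3$ their dimensions differ by $2^n-n-2>0$.

**An independent check.** Take type $C_3$ and $H=\Delta\cup\{e_2+e_3\}$. The formula in [L] gives $\dim L=9$, whereas Corollary 3 gives $12$.

The dimension of $L$ is the second Betti number of the regular semisimple Hessenberg variety. By [DPS], this is the number of $w\in W$ that send exactly one root of $H$ to a negative root. In one-line notation, with $\bar k=-k$, these elements are:

- for $\alpha_1$: $[2,1,3]$, $[3,1,2]$, $[\bar3,1,2]$, $[\bar2,1,3]$, $[\bar1,2,3]$;
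- for $\alpha_2$: $[1,3,2]$, $[1,\bar3,2]$, $[2,3,1]$, $[2,\bar3,1]$, $[3,\bar2,1]$, $[\bar3,\bar2,1]$;
- for $\alpha_3$: $[1,2,\bar3]$.

There are twelve. The last three listed for $\alpha_2$ are missing from [L, Proposition 5.5], which accounts for the difference. Likewise, for $n=4$ the rows $\{t_4\}$ and $\{t_1,t_4\}$ of [L, Table 1] should have dimensions $45$ and $22$, in place of $35$ and $12$.

## References

Numbering in [L] refers to the version of November 2025.

[AB] A. Ayzenberg and V. Buchstaber, *Manifolds of isospectral matrices and Hessenberg varieties*, Int. Math. Res. Not. 2021, no. 21, 16671–16692.

[AMS] A. Ayzenberg, M. Masuda and T. Sato, *The second cohomology of regular semisimple Hessenberg varieties from GKM theory*, Tr. Mat. Inst. Steklova 317 (2022), 5–26.

[BHL] P. Brosnan, J. Hong and D. Lee, *Hessenberg character*, arXiv:2611.06852.

[CHL] S. Cho, J. Hong and E. Lee, *Permutation module decomposition of the second cohomology of a regular semisimple Hessenberg variety*, Int. Math. Res. Not., doi:10.1093/imrn/rnac328.

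[DPS] F. De Mari, C. Procesi and M. A. Shayman, *Hessenberg varieties*, Trans. Amer. Math. Soc. 332 (1992), 529–534.

[GS] A. Ghosh and P. Saha, *Line bundles on regular semisimple Hessenberg varieties*, arXiv:2611.32752.

[L] N. R. T. Lesnevich, *Signed permutations and degree-one dot action representations for types B and C*, arXiv:2511.13913.

[LPS] H.-C. Liao, M. Precup and J. Shareshian, *Restrictions of the dot action representation*, arXiv:2610.04110.

[MS] M. Masuda and T. Sato, *Unicellular LLT polynomials and twin of regular semisimple Hessenberg varieties*, arXiv:2205.15526.

[S] J. R. Stembridge, *Some permutation representations of Weyl groups associated with the cohomology of toric varieties*, Adv. Math. 106 (1994), 244–301.

[T] J. S. Tymoczko, *Permutation actions on equivariant cohomology of flag varieties*, in Toric Topology, Contemp. Math. 460 (2008), 365–384.
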